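\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cN}{\overline{\mathcal{N}}}
\newcommand{\VR}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\DeclareMathOperator{\ts}{E}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\KW}{KW}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\Spec}{Spec}
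\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Geometric Bounds for Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balitskiy, Coskunuzer and M\'emoli bounded the lifespan of a degree-$k$
Vietoris--Rips class by the Urysohn $(k-1)$-width of the tight span. We replace
this quantity by the $k$-width, which is optimal, and we find the corresponding
optimal bounds for \v{C}ech classes in Hilbert spaces and in Banach spaces.

We then bound lifespans directly from the distances. In a space with $N$ points,
every degree-$k$ lifespan is $O(k\,\delta_k\log N)$, where $\delta_k$ is a
hyperbolicity constant defined by configurations of $2k+2$ points. The logarithm
is necessary for every $k$.

Finally, we show that $\delta_k$ determines the Urysohn $k$-width of the tight
span up to a factor $O((k\log N)^4)$. This is a higher-dimensional counterpart of
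Gromov's tree approximation.
\end{abstract}

\tableofcontents

\section{Introduction}

Persistent homology describes a data set through the homology classes that appear
and disappear as the set is thickened. Long-lived classes are read as genuine
features of the data, so one wants to know which geometric properties allow a
class to live long. Balitskiy, Coskunuzer and M\'emoli~\cite{BCM} answered this
question in terms of widths. In this paper we bring their width bounds to optimal
form, and we show that the relevant width is governed by small configurations of
points.

\subsection{Lifespans (in brief)}

Homology is reduced and has coefficients in an arbitrary fixed field. Throughout,
$k\ge1$ is an integer. For a compact metric space $(\X,\dd)$, the Vietoris--Rips
complex $\VR_r(\X)$ consists of the finite subsets of diameter less than $r$. If
$\X$ lies in a Banach space $\Y$, the \v{C}ech complex $\C_r(\X\subset\Y)$ is the
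nerve of the open $r$-balls centered in $\X$. We write $\N_r(A\subset Z)$ and
$\cN_r(A\subset Z)$ for the open and closed $r$-neighborhoods of $A$ in $Z$.

Following~\cite{BCM,LMO}, we let $\Spec_k(\Delta_\bullet)$ be the set of all
nonzero degree-$k$ classes of all the spaces in a filtration $\Delta_\bullet$. The
\emph{birth time} $b_\omega$ of such a class is the infimum of the scales at which
it has a preimage. Its \emph{death time} $d_\omega$ is the supremum of the scales
at which its image is nonzero, and its \emph{lifespan} is $d_\omega-b_\omega$. A
bound on all lifespans also bounds the length of every bar in the barcode.

\subsection{Widths, Hyperbolicity and Main Results}

Let $\ts(\X)$ be the tight span of $\X$, and let $\UW_k$, $\AW_k$, $\KW_k$ be the
Urysohn, Alexandrov and Kolmogorov widths (see Section~\ref{sec:background}). The
main Vietoris--Rips estimate of~\cite[\S3.3]{BCM} says that, in degree $k$,
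\begin{equation}\label{eq:BCM}
d_\omega-b_\omega\le \UW_{k-1}\big(\cN_{b_\omega}(\X\subset\ts(\X))\big)
\le \UW_{k-1}(\ts(\X)).
\end{equation}
Widths decrease as their index grows. Our first result gains one in the index.

\begin{thm}[VR Lifespans via Urysohn Width]\label{thm:VR}
Let $\X$ be a compact metric space and $\omega\in\Spec_k(\VR_\bullet(\X))$. Then
\[
d_\omega-b_\omega\le \UW_{k}\big(\cN_{d_\omega/2}(\X\subset\ts(\X))\big)
\le \UW_{k}(\ts(\X)).
\]
\end{thm}

Neither the index nor the constant can be improved. In Example~\ref{ex:box},
Theorem~\ref{thm:VR} is an equality while both bounds in~\eqref{eq:BCM} are
arbitrarily large. For \v{C}ech filtrations the optimal bound depends on the norm.

\begin{thm}[\v{C}ech Lifespans via Alexandrov Width]\label{thm:cech}
Let $\X$ be a compact subset of a Banach space $\Y$, let
$\omega\in\Spec_k(\C_\bullet(\X\subset\Y))$, and put
$w=\AW_k(\cconv(\X)\subset\Y)$. Then
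\[
d_\omega\le \frac{2k}{k+1}\,b_\omega+w,
\qquad\text{and}\qquad
d_\omega^2\le b_\omega^2+w^2\ \text{ if $\Y$ is a Hilbert space.}
\]
Each inequality is attained for every $k$ and all positive values of $b_\omega$
and $w$.
\end{thm}

In~\cite[\S3.2, \S3.5]{BCM}, \v{C}ech lifespans are bounded by
$\AW_{k-1}(\cconv(\X)\subset\Y)$, by the $k$th treewidth of $\cconv(\X)$, and by
$\KW_k(\X\subset\Y)$. Each of these is at least $w$, so Theorem~\ref{thm:cech}
improves all three bounds in Hilbert spaces. They are stated in~\cite{BCM} for all
Banach spaces, but they fail in that generality (Remark~\ref{rmk:banach}). The
first inequality above is a sharp substitute.

\medskip
Widths of tight spans are hard to compute, and \cite[\S3.4]{BCM} points out the
disadvantage of bounds that refer to an enlargement of $\X$. Our main result uses
instead a number $\delta_k(\X)$ that is read off from the $(2k+2)$-tuples of points
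of $\X$ (Definition~\ref{def:delta}). For $k=1$ it is Gromov's four-point
hyperbolicity constant. In general $\delta_k(\X)\le\delta$ whenever $\X$ is
$(k,\delta)$-hyperbolic in the sense of J{\o}rgensen and Lang~\cite{JL}.

\begin{thm}[VR Lifespans via Hyperbolicity]\label{thm:hyp}
Let $\X$ be a metric space with $N\ge2$ points, and let $A$ be a compact subset of
$\ts(\X)$, for instance $A=\X$. If $j\ge k$ and
$\omega\in\Spec_j(\VR_\bullet(A))$, then
\[
d_\omega-b_\omega\le 12000\,\frac{j+1}{j+1-k}\;\delta_k(\X)\,\ln N .
\]
Conversely, for every $k$ and $N\ge 2k+2$ there is an $N$-point space $\X$ with
$\delta_k(\X)>0$ and a class in $\Spec_k(\VR_\bullet(\X))$ of lifespan at least
$\delta_k(\X)\log_2\frac{N-2k+2}{3}$.
\end{thm}

Thus the growth in $N$ is optimal for each $k$. The fraction is at most $k+1$, and
it is less than $2$ in degrees $j\ge2k$. For a compact space, $N$ can be replaced
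by a covering number (Corollary~\ref{cor:compact}).

To compare Theorems~\ref{thm:VR} and~\ref{thm:hyp}, define the \emph{hereditary
lifespan} $\HL_k(\X)$ as the supremum of the degree-$k$ Vietoris--Rips lifespans of
all compact subsets of $\ts(\X)$ (zero if there are no such classes).

\begin{thm}[Urysohn Width via Hyperbolicity]\label{thm:width}
There is an absolute constant $C$ such that every metric space $\X$ with $N\ge2$
points satisfies
\[
\delta_k(\X)\le \HL_k(\X)\le \UW_k(\ts(\X))\le C\,(k\ln N)^4\,\delta_k(\X).
\]
\end{thm}

For fixed $k$, then, the width of \emph{every} such tight span is realized by a
lifespan up to a polylogarithmic factor. It can also be estimated within that
factor in polynomial time.

\medskip
\noindent\textbf{Cores.} The method of~\cite{BCM} is to move a cycle into a nearby
core that has no $k$-dimensional homology. In Section~\ref{sec:widths} we move a
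filling of the cycle along with it, and then any $k$-dimensional core will do. In
Section~\ref{sec:hyp} no core is given in advance. We obtain one by smoothing the
distance function on the tight span into a Morse function, whose indices we bound
by a spectral argument. In Section~\ref{sec:converse} we use these Morse functions
to build a single core for the whole tight span.

\subsection{Related Work}

The comparison of filling radii with widths is due to Gromov~\cite{Gr83}. Lim,
M\'emoli and Okutan~\cite{LMO} expressed Vietoris--Rips persistence through
injective spaces, and widths were applied to persistence by Adams and
Coskunuzer~\cite{AC} and in~\cite{BCM}.

The case $k=1$ of Theorems~\ref{thm:hyp} and~\ref{thm:width} is essentially known.
Gromov~\cite{Gr87} approximates an $N$-point space by a tree with additive error
$O(\delta_1\log N)$, and both tight spans~\cite{LPZ} and Vietoris--Rips
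filtrations are stable under such errors. For geodesic and nearly geodesic spaces,
hyperbolicity even bounds death times; see~\cite[\S8]{LMO} and Bauer and
Roll~\cite{BR}. Dress~\cite{Dr} characterized tight spans of dimension at most $k$
by a condition on $2k+2$ points. J{\o}rgensen and Lang~\cite{JL} introduced its
coarse version, related it to cubes in the tight span, and deduced that
quasi-isometrically embedded simplices are slim. Persistence of spaces with exactly
$2k+2$ points was determined by G\'omez and M\'emoli~\cite{GM}. For $k\ge2$ we know
of no earlier logarithmic bound for arbitrary cycles under this condition.

Theorem~\ref{thm:hyp} is akin to filling inequalities at and above the asymptotic
rank; see Wenger~\cite{We}. For CAT(0) spaces, Peteranderl~\cite{Pe} recently
proved a linear isoperimetric inequality assuming finite asymptotic Nagata
dimension, and Stadler~\cite{St} showed that it can fail for general CAT(0) spaces.
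Our hypothesis is different and involves no covering assumption. Morse theory for
the diameter function appears in the work of Zaremsky~\cite{Za} and of M\'emoli and
Wang~\cite{MW}. The spectral embedding in Section~\ref{sec:spectral} is borrowed
from the proofs of higher-order Cheeger inequalities~\cite{LOT,Liu}.

\section{Background}\label{sec:background}

\subsection{Tight Spans and Filtrations}

We use the following facts from~\cite[\S\S2--3]{La}. Let $\X$ be compact, and let
$\Delta(\X)$ be the set of functions $f$ with $f(x)+f(y)\ge\dd(x,y)$ for all
$x,y\in\X$. A pair $(x,y)$ is \emph{tight} for $f$ if equality holds. The
\emph{tight span} $\ts(\X)\subset L^\infty(\X)$ consists of those
$f\in\Delta(\X)$ for which every point belongs to a tight pair. It is a compact
injective space, it contains $\X$ via $x\mapsto\dd(x,\cdot)$, and it is a
$1$-Lipschitz retract of $L^\infty(\X)$. It embeds isometrically in every
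injective space containing $\X$. If $\X$ is finite, then $\ts(\X)$ is a polyhedron,
and there is a $1$-Lipschitz retraction $p:\Delta(\X)\to\ts(\X)$ with $p(f)\le f$.

\begin{lem}[cf.~\cite{Dr}]\label{lem:tight}
For $f,g\in\ts(\X)$ there is a pair $(x,y)$ that is tight for both and satisfies
$g(x)-f(x)=\|g-f\|_\infty$.
\end{lem}

\begin{proof}
Let $x$ maximize $g-f$, and let $(x,y)$ be tight for $g$. Then
$f(y)-g(y)\ge g(x)-f(x)$, so $\max(f-g)\ge\max(g-f)$. By symmetry the two maxima
agree. Hence the first inequality is an equality, and $(x,y)$ is tight for $f$.
\end{proof}

\begin{thm}[{\cite[Theorem~4.1]{LMO}}]\label{thm:LMO}
If $A$ is a compact subset of an injective space $\mathcal E$, then the filtrations
$r\mapsto\VR_{2r}(A)$ and $r\mapsto\N_r(A\subset\mathcal E)$ have isomorphic
persistent homology.
\end{thm}

\subsection{Widths}

Let $Z$ be a compact metric space. Its \emph{Urysohn width} $\UW_k(Z)$ is the
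infimum of the numbers $t$ such that $Z$ maps continuously to a finite complex of
dimension at most $k$ with fibers of diameter at most $t$. If $Z$ lies in a Banach
space $\Y$, its \emph{Alexandrov width} $\AW_k(Z\subset\Y)$ is the infimum of
$\sup_z\|z-\phi(z)\|$ over continuous maps $\phi$ from $Z$ into compact polyhedra
of dimension at most $k$ in $\Y$. The \emph{Kolmogorov width} $\KW_k(Z\subset\Y)$
is the infimum of the $t$ such that $Z$ lies within distance $t$ of an affine
$k$-plane. One has $\AW_k(\cconv(Z)\subset\Y)\le\KW_k(Z\subset\Y)$.

We need two further standard facts. First,
$\UW_k(Z)=2\AW_k(Z\subset L^\infty(\X))$ for compact $Z\subset L^\infty(\X)$;
see~\cite[Appendix~A]{BCM}. Second, $\UW_k(Z_i)\to\UW_k(\bigcap_i Z_i)$ for every
decreasing sequence of compact sets~\cite[Theorem~2.4.1]{Ba}.

\subsection{Higher Hyperbolicity}

Put $I=\{\pm1,\dots,\pm(k+1)\}$. In~\cite{JL}, a space is called
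\emph{$(k,\delta)$-hyperbolic} if for all points $(x_i)_{i\in I}$ there is a
permutation $\alpha\ne-\mathrm{id}$ of $I$ with
$\sum_i\dd(x_i,x_{-i})\le\sum_i\dd(x_i,x_{\alpha(i)})+2\delta$. We work with a
dual variant of this condition.

\begin{defn}[$k$-Hyperbolicity]\label{def:delta}
A \emph{frame} in $\X$ consists of points $x_i\in\X$ and real numbers $r_i$, for
$i\in I$, such that $r_i+r_{-i}=\dd(x_i,x_{-i})$. Its \emph{slacks} are
$s_{ij}=r_i+r_j-\dd(x_i,x_j)$, and its \emph{margin} is
$\min_{j\ne\pm i}s_{ij}$. We let $\delta_k(\X)\ge0$ be the supremum of the margins
of all frames.
\end{defn}

For given points $x_i$, the best margin is the value of a linear program whose size
depends only on $k$. We will use the identity
\begin{equation}\label{eq:four}
s_{ij}+s_{-i,-j}=\dd(x_i,x_{-i})+\dd(x_j,x_{-j})-\dd(x_i,x_j)-\dd(x_{-i},x_{-j}).
\end{equation}

\begin{lem}[cf.~\cite{JL}]\label{lem:cube}
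Suppose $\X$ has a frame of margin $m>0$. Then the points of the frame are
distinct, and $\ts(\X)$ contains an isometric copy of the $\ell^\infty$-cube
$[0,m]^{k+1}$. If $\X$ is $(k,\delta)$-hyperbolic, then $m\le\delta$.
\end{lem}

\begin{proof}
For $j\ne\pm i$ the triangle inequality gives
$s_{ii}=2r_i\ge s_{ij}+s_{i,-j}\ge2m$. In particular $x_i\ne x_{-i}$. Also
$x_i\neq x_{-j}$, since otherwise the right side of~\eqref{eq:four} would vanish.
The functions $x_i\mapsto r_i+t_i$, where $t_{-i}=-t_i$ and $|t_i|\le m/2$, form a
cube in the tight span of $\{x_i\}$, and that tight span embeds in $\ts(\X)$.
Finally, a permutation $\alpha\ne-\mathrm{id}$ differs from $-\mathrm{id}$ in at
least two places, so
$\sum_i\dd(x_i,x_{-i})-\sum_i\dd(x_i,x_{\alpha(i)})=\sum_i s_{i\alpha(i)}\ge2m$.
\end{proof}

\section{Bounding Lifespans via Widths}\label{sec:widths}

Both width bounds come from the next lemma. We write $|z|$ for the support of a
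singular chain $z$.

\begin{lem}\label{lem:fill}
Let $Z$ be a compact subset of a Banach space $\Y$, and let $z$ be a $k$-cycle
that bounds in $Z$. Then $z$ bounds in $\N_t(|z|\subset\Y)$ for every
$t>\AW_k(Z\subset\Y)$.
\end{lem}

\begin{proof}
Choose $t'<t$ and a map $\phi$ from $Z$ to a polyhedron $P\subset\Y$, with
$\dim P\le k$, that moves points by at most $t'$. Triangulate $P$ with mesh less
than $t-t'$. The closed simplices that meet $\phi(|z|)$ form a subcomplex
$P'\subset\N_t(|z|\subset\Y)$. Since $\h_{k+1}(P,P')=0$, the map
$\h_k(P')\to\h_k(P)$ is injective. The cycle $\phi_\#z$ bounds in $P$, so it bounds
in $P'$. The straight-line homotopy from $z$ to $\phi_\#z$ also stays in
$\N_t(|z|\subset\Y)$.
\end{proof}

\subsection{Bounds for Vietoris--Rips Lifespans}

\begin{proof}[Proof of Theorem~\ref{thm:VR}]
By Theorem~\ref{thm:LMO} we may regard $\omega$ as a class of
$\N_\bullet(\X\subset\ts(\X))$ that is born at $b_\omega/2$ and dies at
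$d_\omega/2$. For $r$ slightly larger than $b_\omega/2$, it is represented by a
cycle $z$ in $\N_r(\X\subset\ts(\X))$. For $R>d_\omega/2$, this cycle bounds in the
compact set $Z_R=\cN_R(\X\subset\ts(\X))$.

Let $t>\frac12\UW_k(Z_R)$. By Lemma~\ref{lem:fill}, $z$ bounds in
$\N_{r+t}(\X\subset L^\infty(\X))$. After the $1$-Lipschitz retraction, it bounds in
$\N_{r+t}(\X\subset\ts(\X))$. Thus $d_\omega/2\le r+t$, and so
$d_\omega-b_\omega\le\UW_k(Z_R)$. Now let $R$ decrease to $d_\omega/2$.
\end{proof}

\begin{ex}[A Flat Box]\label{ex:box}
Let $a\ge1$, and let $\X$ be the boundary of the box $Q=[0,a]^k\times[0,1]$ with the
$\ell^\infty$ metric. The box is injective, so it contains $\ts(\X)$. Projecting
along the short side gives $\UW_k(\ts(\X))\le1$, and clearly
$\UW_{k+1}(\ts(\X))=0$. For $r\le\frac12$ the set $\N_r(\X\subset Q)$ misses the
center of $Q$. Hence the fundamental class has $b_\omega=0$ and $d_\omega\ge1$,
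and Theorem~\ref{thm:VR} is an equality. On the other hand, $\X$ contains a
$k$-cube of side $a$, so $\UW_{k-1}(\X)\ge a$ by Lebesgue's covering theorem.
\end{ex}

\subsection{Bounds for \v{C}ech Lifespans}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:cech}]
Let $t>w$, and let $r$ be slightly larger than $b_\omega$. Represent $\omega$ by a
cycle $z$ in a finite $k$-dimensional subcomplex $L\subset\C_r(\X\subset\Y)$. Let
$\psi:L\to\cconv(\X)$ fix the vertices and be affine on simplices. Put
$R=\frac{2k}{k+1}r+t$ in general, and $R=\sqrt{r^2+t^2}$ in the Hilbert case. We
claim that every simplex $\sigma$ of $L$ satisfies
\begin{equation}\label{eq:carrier}
\N_t(\psi(\sigma)\subset\Y)\subset U_\sigma:=\bigcup_{x\in\sigma}B_R(x).
\end{equation}
The vertices $x_i$ of $\sigma$ lie in an open ball $B_r(c)$. Let
$y=\sum\lambda_ix_i\in\psi(\sigma)$ and $\|q-y\|<t$. Some $\lambda_i$ is at least
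$\frac1{k+1}$, and then $\|y-x_i\|\le\frac{k}{k+1}\cdot2r$. This
proves~\eqref{eq:carrier} in general. In a Hilbert space we use the variance
identity:
\[
\sum\lambda_i\|q-x_i\|^2=\|q-y\|^2+\sum\lambda_i\|y-x_i\|^2
\le\|q-y\|^2+\sum\lambda_i\|c-x_i\|^2<t^2+r^2 .
\]

The nerve theorem provides a homotopy equivalence
$\varphi:\C_R(\X\subset\Y)\to\N_R(\X\subset\Y)$ that sends each simplex $\sigma$
into $U_\sigma$. Each $U_\sigma$ is star-shaped. By~\eqref{eq:carrier} and
induction over the skeleta, $\psi$ is therefore homotopic to $\varphi|_L$ in
$\N_R(\X\subset\Y)$. The cycle $\psi_\#z$ bounds in the compact convex set
$\cconv(\X)$. By Lemma~\ref{lem:fill} and~\eqref{eq:carrier}, it bounds in
$\N_R(\X\subset\Y)$. Hence $z$ bounds in $\C_R(\X\subset\Y)$, and $d_\omega\le R$.
Let $r\to b_\omega$ and $t\to w$.
\end{proof}

The next two examples complete the proof. In each, we find a class with
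$b_\omega\le b$ and $d_\omega\ge D$ in a set with $\KW_k\le w$, where $D$ is the
bound of Theorem~\ref{thm:cech} for the parameters $b,w>0$. The inequality just
proved then forces $b_\omega=b$, $d_\omega=D$ and $\AW_k(\cconv(\X)\subset\Y)=w$.

\begin{ex}[Equality in Euclidean Space]
Let $D=\sqrt{b^2+w^2}$ and $\X=\{x\in\R^{k+1}:|x|=D,\ |x_{k+1}|\le w\}$. For
$b<r\le D$, the open $r$-neighborhood of $\X$ contains the boundary of
$\cconv(\X)$ and misses the origin. That boundary gives the required class.
\end{ex}

\begin{ex}[Equality in $\ell_\infty^{k+1}$]\label{ex:banach}
By scaling we may take $b=\frac12$, so that $D=\frac{k}{k+1}+w$. For
$1\le i\le k+1$ put
\[
v_i=e_i-\tfrac1{k+1}(1,\dots,1),\qquad
Q_i=v_i+\{u:\|u\|_\infty\le w,\ u_i=w\}.
\]
Let $\X$ be the union of the boxes $\pm Q_i$. It lies within distance $w$ of the
hyperplane $\sum x_i=0$. For $i\ne j$, comparing coordinates gives
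\[
\dist(Q_i,Q_j)=1,\qquad \dist(Q_i,-Q_j)\le1,\qquad \dist(Q_i,-Q_i)=2D .
\]
The $r$-neighborhoods of the $\pm Q_i$ are open boxes, and pairwise intersecting
boxes have a common point. For all $\frac12<r\le D$, their nerve is therefore the
same $k$-sphere, the boundary of a cross-polytope. Its fundamental class is the
required class.
\end{ex}

\begin{rmk}[General Banach Spaces]\label{rmk:banach}
Example~\ref{ex:banach} also works for $k=2$ and $w=0$. It then gives six coplanar
points in $\ell_\infty^3$ with the degree-$2$ bar $(\frac12,\frac23]$. This
contradicts the bounds by Kolmogorov width and by treewidth stated in~\cite{BCM}.
Likewise, take a regular octagon in a Euclidean plane inside $\ell^\infty$. Just
below the diameter, the Vietoris--Rips complex of its vertices is a $3$-sphere. By
Theorem~\ref{thm:LMO} there is a degree-$3$ \v{C}ech class of positive lifespan,
although $\AW_2$ of the convex hull vanishes. The arguments in~\cite{BCM} use the
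inclusion $\psi(L)\subset\N_r(\X\subset\Y)$, which holds in Hilbert spaces but not
in general. The estimate~\eqref{eq:BCM} is not affected.
\end{rmk}

\section{Bounding Lifespans via Hyperbolicity}\label{sec:hyp}

In this section and the next, $\X$ has $N\ge2$ points unless stated otherwise.

\subsection{A Spectral Estimate}\label{sec:spectral}

The following lemma says that a random walk with weights proportional to
$\exp\dd(x,y)$ has few eigenvalues near $-1$, however the points are reweighted.

\begin{lem}\label{lem:spectral}
Assume $\delta_k(\X)\le1$. Given $a:\X\to\R$, put
$\pi(x,y)=\exp(\dd(x,y)-a(x)-a(y))$ and $\mu(x)=\sum_y\pi(x,y)$. Let $\eps>0$, and
let $V\subset\R^\X$ be an $n$-dimensional subspace such that
\[
\frac12\sum_{x,y}\pi(x,y)\big(h(x)+h(y)\big)^2\le\eps\sum_x\mu(x)h(x)^2
\qquad\text{for all }h\in V.
\]
Then $n-k\le5232\,\eps n$.
\end{lem}

We use the Motzkin--Straus theorem~\cite{MS} in the following form. Suppose a
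finite graph has no independent set of size $k+1$, and regard each vertex as
adjacent to itself. Then all nonnegative weights $q_e$ satisfy
$\sum_{e\sim e'}q_eq_{e'}\ge\frac1k(\sum_e q_e)^2$, where the sum is over ordered
pairs of vertices.

\begin{proof}
\emph{Step 1: a graph.} Put $\rho(x,y)=\pi(x,y)/(\mu(x)\mu(y))$. Call two ordered
pairs $e,e'\in\X^2$ \emph{adjacent} if
\begin{equation}\label{eq:adj}
\sqrt{\rho(e)\rho(e')}\le3\rho(z,z')
\quad\text{for some endpoint $z$ of $e$ and some endpoint $z'$ of $e'$.}
\end{equation}
Every pair is adjacent to itself. We claim that among any $k+1$ pairs
$e_i=(x_i,x_{-i})$, two are adjacent. Write
$\rho(x,y)=\exp(\dd(x,y)-c(x)-c(y))$. The numbers
$r_{\pm i}=c(x_{\pm i})+\frac12\ln\rho(e_i)$ define a frame, and its slacks satisfy
$\exp s_{ij}=\sqrt{\rho(e_{|i|})\rho(e_{|j|})}\,/\rho(x_i,x_j)$. Some slack with
$j\ne\pm i$ is at most $1<\ln3$, which proves the claim.

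\smallskip
\emph{Step 2: good pairs.} Let $F:\X\to\R^n$ have as coordinates an orthonormal
basis of $V$ in $L^2(\mu)$. Then
\[
\sum_x\mu(x)F(x)F(x)^{\mathsf T}=\mathrm{Id},\qquad
\mathcal D:=\sum_{x,y}\pi(x,y)|F(x)+F(y)|^2\le2\eps n .
\]
Call a pair $e=(x,y)$ \emph{good} if
\[
\text{(a)}\ \ |F(x)+F(y)|\le\tfrac12|F(x)|
\qquad\text{and}\qquad
\text{(b)}\ \ \rho(e)\ge\tfrac1{12}|F(x)|^2 .
\]
Split $\mathrm{Id}=\sum_{x,y}\pi(x,y)F(x)F(x)^{\mathsf T}$ as $S_0+S_1+S_2$. Here
$S_0$ collects the good pairs, $S_1$ the pairs violating (a), and $S_2$ the rest.
Clearly $\tr S_1\le4\mathcal D\le8\eps n$.

To bound $S_2$, fix $x$ with $F(x)\ne0$. Condition (a) implies
$|\langle F(x),F(y)\rangle|\ge\frac12|F(x)|^2$, whereas
$\sum_y\mu(y)\langle F(x),F(y)\rangle^2=|F(x)|^2$. So the points $y$ satisfying (a)
have total $\mu$-mass at most $4/|F(x)|^2$. Summing over those that also violate
(b) gives $\sum_y\pi(x,y)\le\mu(x)/3$. Hence $S_2\le\frac13\mathrm{Id}$.

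The eigenvectors of $S_1$ with eigenvalue at most $\frac16$ span a subspace of
dimension
\begin{equation}\label{eq:m}
m\ge n-48\eps n ,
\end{equation}
and on this subspace the quadratic form $S_0$ is at least $\frac12\mathrm{Id}$. If
$m\le k$ we are done, so assume $m>k$. Projecting to the subspace and normalizing,
we obtain a linear map $T:\R^n\to\R^m$ with $\|T\|^2\le2$ and
$TS_0T^{\mathsf T}=\mathrm{Id}$.

\smallskip
\emph{Step 3: counting.} For a good pair $e=(x,y)$ put $w_e=TF(x)$ and
$q_e=\pi(e)|w_e|^2$. Summing over good pairs, we have
$\sum\pi(e)w_ew_e^{\mathsf T}=\mathrm{Id}$. Therefore $\sum q_e=m$ and
$\sum_{e,e'}\pi(e)\pi(e')\langle w_e,w_{e'}\rangle^2=m$. Apply the Motzkin--Straus
theorem to the graph on the good pairs, and use
$|w|^2|w'|^2=\langle w,w'\rangle^2+|w\wedge w'|^2$ and $\|T\|^4\le4$. With
$e'=(x',y')$, this gives
\begin{equation}\label{eq:MS}
\frac{m^2}{k}\le m+4\sum_{e\sim e'\ \text{good}}\pi(e)\pi(e')\,|F(x)\wedge F(x')|^2 .
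\end{equation}
For any vectors $u,v$, the number $|u\wedge v|$ is at most $|u|\,|u\pm v|$ and at
most $|v|\,|u\pm v|$. Combining this with (b) and~\eqref{eq:adj}, we get
\[
|F(x)\wedge F(x')|^2\le36\,\rho(z,z')\min_\pm|F(x)\pm F(x')|^2 .
\]
Fix one of the four choices of endpoints $(z,z')$, and sum over \emph{all} $e,e'$.
The weight $\pi(e)\rho(z,z')\pi(e')$ has marginal $\pi$ on each of the three pairs
$e$, $(z,z')$ and $e'$. These pairs contain a path from $x$ to $x'$, whose length
$l$ is $1,2,2,3$ for the four choices. The alternating sum of the vectors
$F(u)+F(v)$ over the steps $(u,v)$ of this path is $F(x)\pm F(x')$. By the
Cauchy--Schwarz inequality,
\[
\sum_{e,e'}\pi(e)\rho(z,z')\pi(e')\min_\pm|F(x)\pm F(x')|^2\le l^2\,\mathcal D .
\]
So the last term of~\eqref{eq:MS} is at most
$4\cdot36\cdot18\,\mathcal D\le5184\,\eps n$. Since $m>k$, we conclude that
$m-k\le m^2/k-m\le5184\,\eps n$. Adding~\eqref{eq:m} proves the lemma.
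\end{proof}

\subsection{Morse Functions with Small Indices}

\begin{prop}\label{prop:morse}
Let $j\ge k$ and $\delta>\delta_k(\X)$, and put
$\ell=6000\,\frac{j+1}{j+1-k}\,\delta\ln N$. Let $A\subset\ts(\X)$ be nonempty and
compact. Then:
\begin{enumerate}
\item every $j$-cycle in $A$ bounds in $\N_\ell(A\subset\ts(\X))$;
\item if $\phi$ is a continuous map from $\N_\ell(A\subset\ts(\X))$ to a
$(j-1)$-connected space, then $\phi|_A$ extends continuously to $\ts(\X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale so that $\delta=1$, and put $\eps=\frac{j+1-k}{5300(j+1)}$.

\smallskip
\emph{Step 1: a linear model.} Let $W$ be the quotient of $\R^\X$ by the constant
functions, and let
\[
G_0(f)=\tfrac12\max_{x,y}\big(\dd(x,y)-f(x)-f(y)\big).
\]
The function $\hat f=f+G_0(f)$ lies in $\Delta(\X)$ and depends only on the class
of $f$ in $W$. It equals $f$ when $f\in\ts(\X)$. So $\ts(\X)$ embeds in $W$, and
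$\Pi(f)=p(\hat f)$ is a retraction of $W$ onto $\ts(\X)$.

Choose a finite $A'\subset A$ with $A\subset\N_1(A'\subset\ts(\X))$, and put
\[
g_0(f)=\min_{a\in A'}\max_{x}\big(f(x)-a(x)\big),\qquad
H_0(f)=g_0(f)+G_0(f)=g_0(\hat f).
\]
By Lemma~\ref{lem:tight}, $g_0=\dist(\cdot,A')$ on $\ts(\X)$. Since $g_0$ is
monotone and $\Pi(f)\le\hat f$,
\begin{equation}\label{eq:H0}
\dist(\Pi(f),A)\le H_0(f)\ \text{ on }W,\qquad H_0<1\ \text{ on }A .
\end{equation}

\emph{Step 2: smoothing.} Let $\sigma$ range over the maps $A'\to\X$. Then
$g_0(f)=\max_\sigma\min_{a}\big(f(\sigma(a))-a(\sigma(a))\big)$. Collecting the
terms with the same value of $\sigma(a)$, we can write
\[
g_0(f)=\max_\sigma\min_{x\in\sigma(A')}\big(f(x)-c_\sigma(x)\big)
\]
with constants $c_\sigma(x)$. Each minimum now has at most $N$ terms, whatever the
size of $A'$. Let $\tau>0$ be the logarithm of the number of maps $\sigma$, and
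define
\begin{gather*}
g_\sigma(f)=-\frac1\eps\ln\sum_{x\in\sigma(A')}\exp\big(-\eps(f(x)-c_\sigma(x))\big),
\qquad g=\frac1\tau\ln\sum_\sigma\exp(\tau g_\sigma),\\
G(f)=\frac12\ln\sum_{x,y}\exp\big(\dd(x,y)-f(x)-f(y)\big).
\end{gather*}
The sum $H=g+G$ is a smooth function on $W$, and
\begin{equation}\label{eq:H}
H_0-\eps^{-1}\ln N\le H\le H_0+1+\ln N .
\end{equation}

The gradient $\nu_\sigma$ of $g_\sigma$ is a probability vector, and its Hessian is
$h\mapsto-\eps\operatorname{Var}_{\nu_\sigma}(h)$. The gradient $\nu$ of $g$ is a
convex combination of the $\nu_\sigma$. The Hessian of $g$ is the same combination
of the Hessians of the $g_\sigma$, plus a nonnegative form. Hence
\begin{equation}\label{eq:hessg}
D^2g(h,h)\ge-\eps\sum_x\nu(x)h(x)^2 .
\end{equation}
Next, $\pi(x,y)=\exp(\dd(x,y)-f(x)-f(y)-2G(f))$ is a probability measure on $\X^2$
of the form considered in Lemma~\ref{lem:spectral}. If $\mu$ is its marginal, then
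$\nabla G=-\mu$, and
\begin{equation}\label{eq:hessG}
D^2G(h,h)=\frac12\sum_{x,y}\pi(x,y)\big(h(x)+h(y)\big)^2
\qquad\text{whenever }\sum_x\mu(x)h(x)=0 .
\end{equation}

\emph{Step 3: a proper Morse function.} For a positive probability vector
$\lambda$ and $0<\eta\le\frac12$, define functions on $W$ by
\[
\Psi(f)=\langle\lambda,f\rangle+G(f),\qquad \widetilde H=(1-\eta)H+\eta\Psi .
\]
Since $G(f)\ge-\min f$, we have $\Psi(f)\ge\langle\lambda,f-\min f\rangle$. Thus
$\Psi$ is nonnegative and proper. By~\eqref{eq:H0} and~\eqref{eq:H}, $H$ is bounded
below, so $\widetilde H$ is proper and bounded below. Fix $\eta$ so small that
$\widetilde H\le3+\ln N$ on $A$ for every $\lambda$. Varying $\lambda$ adds to
$\widetilde H$ an arbitrary small linear function on $W$. By Sard's theorem we can
therefore fix $\lambda$ so that $\widetilde H$ is a Morse function.

At a critical point we have $\mu=(1-\eta)\nu+\eta\lambda\ge(1-\eta)\nu$. Identify
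the tangent space with $\{h:\sum\mu h=0\}$. By~\eqref{eq:hessg}
and~\eqref{eq:hessG},
\[
D^2\widetilde H(h,h)\ge\frac12\sum_{x,y}\pi(x,y)\big(h(x)+h(y)\big)^2
-\eps\sum_x\mu(x)h(x)^2 .
\]
If the index were at least $j+1$, Lemma~\ref{lem:spectral} would give
$j+1-k\le5232\,\eps(j+1)$, contrary to the choice of $\eps$. So every critical
point has index at most $j$.

\smallskip
\emph{Step 4: conclusion.} Let $t\in(3+\ln N,4+\ln N)$ be a regular value, and put
$M=\{\widetilde H\le t\}\supset A$. On $M$ we have $H\le2t$, and so
$H_0\le8+(2+\eps^{-1})\ln N<\ell$. By~\eqref{eq:H0},
$\Pi(M)\subset\N_\ell(A\subset\ts(\X))$.

By Morse theory~\cite[\S3]{Mi}, the sublevel set just above a critical value
deformation retracts onto the one just below it with cells of dimension at most $j$
attached. Hence $\h_j(M)\cong\h_{j+1}(W,M)=0$. A $j$-cycle in $A$ therefore bounds
in $M$, and applying $\Pi$ to the filling proves (1). For (2), the map
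$\phi\circ\Pi|_M$ extends over each such cell, because its target is
$(j-1)$-connected. So it extends to every higher regular sublevel set, and one of
these contains $\ts(\X)$.
\end{proof}

\subsection{Bounds for Lifespans and Their Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $\delta$ and $\ell$ be as in Proposition~\ref{prop:morse}. Apply part (1) to
the support of a $j$-cycle in $\N_r(A\subset\ts(\X))$. It shows that the cycle
bounds in $\N_{r+\ell}(A\subset\ts(\X))$. By Theorem~\ref{thm:LMO},
$d_\omega-b_\omega\le2\ell$. Letting $\delta\to\delta_k(\X)$ gives the upper bound.

For the converse, put $n=N-2k+2\ge4$ and $D=\ln n$. Let $\X$ consist of
$\mathbb Z/n$ together with $k-1$ pairs of \emph{poles} $p_i^\pm$. For distinct
$u,v\in\mathbb Z/n$ at cyclic distance $|u-v|$, put $\dd(u,v)=D+\ln|u-v|$. Put
$\dd(p_i^+,p_i^-)=2D$, and let all other distances from a pole equal $D$. This is a
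metric, since all nonzero distances lie in $[D,2D]$.

For $D<s\le D+\ln(n/3)$, the complex $\VR_s(\X)$ is the $(k-1)$-fold suspension of
$\VR_s(\mathbb Z/n)$. The edges of the latter have cyclic length less than $n/3$,
so its triangles have winding number zero. The loop $0,1,\dots,n-1,0$ has winding
number one. Its suspension is thus a degree-$k$ class of lifespan at least
$\ln(n/3)$. By the upper bound, $\delta_k(\X)>0$.

It remains to show that $\delta_k(\X)\le\ln2$. Take a frame of margin $m>0$. Its
points are distinct, so by~\eqref{eq:four} at most one of its pairs
$\{x_i,x_{-i}\}$ has length $D$. A pair that contains a pole either has length $D$
or is one of the $\{p_i^+,p_i^-\}$, and a pair of the first kind rules out one of
the second kind. So at most $k-1$ pairs contain a pole, and two pairs $\{u,u'\}$,
$\{v,v'\}$ lie in $\mathbb Z/n$. Label them so that $|u-v|$ is the least of the
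four cyclic distances between them. Then $|u-u'|\le2|u'-v|$ and
$|v-v'|\le2|u-v'|$, and~\eqref{eq:four} gives $2m\le2\ln2$.
\end{proof}

\begin{cor}[Compact Spaces]\label{cor:compact}
Let $\X$ be a compact metric space covered by $N$ closed balls of radius $\eta$. If
$j\ge k$ and $\omega\in\Spec_j(\VR_\bullet(\X))$, then
\[
d_\omega-b_\omega\le2\eta+12000\,\frac{j+1}{j+1-k}\;\delta_k(\X)\,\ln N .
\]
\end{cor}

\begin{proof}
Let $\X'$ be the set of centers, so that $\delta_k(\X')\le\delta_k(\X)$. A
nearest-point map induces a simplicial map $\VR_s(\X)\to\VR_{s+2\eta}(\X')$. Inside
$\VR_{s+2\eta}(\X)$ this map is contiguous to the inclusion. Now apply
Theorem~\ref{thm:hyp} to $\X'$; the case of a single center is trivial.
\end{proof}

\section{Bounding Widths via Hyperbolicity}\label{sec:converse}

We now build a map from $\ts(\X)$ to a $k$-complex by applying
Proposition~\ref{prop:morse}(2) repeatedly. Two lemmas keep the number of rounds
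small.

\subsection{Packings and Covers}

\begin{lem}\label{lem:pack}
Assume $\delta_k(\X)<1$. Let $S\subset\ts(\X)$ have diameter at most $R$, and
suppose that distinct points of $S$ are at distance at least $2k+3$. Then
$|S|<(2N^2(R+1))^{k+1}$.
\end{lem}

\begin{proof}
Suppose not, and put $S_0=S$. For $i=1,\dots,k+1$, choose $f_i\in S_{i-1}$.
Classify the other points $g\in S_{i-1}$ by the integer part of
$\|g-f_i\|_\infty$ and by the pair that Lemma~\ref{lem:tight} provides for
$f_i,g$. Let $S_i$ be a largest class, and let $(x_i,x_{-i})$ be its pair. Then
$|S_i|\ge|S_{i-1}|/(2N^2(R+1))$, so all the steps can be carried out. The pair
$(x_i,x_{-i})$ is tight for every element of $S_i$, and any two elements of $S_i$
differ by less than $1$ at $x_i$ and at $x_{-i}$.

Take $g\in S_{k+1}$, and define a frame by $r_{\pm i}=g(x_{\pm i})\mp i$. Let
$1\le i<j\le k+1$. Since $g\in\Delta(\X)$, we have $s_{\pm i,-j}\ge j-i\ge1$. Since
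$g,f_j\in S_i$ and $g(x_j)\ge f_j(x_j)+2k+3$,
\[
g(x_{\pm i})+g(x_j)\ge f_j(x_{\pm i})+f_j(x_j)+2k+2\ge\dd(x_{\pm i},x_j)+2k+2 .
\]
Hence $s_{\pm i,j}\ge2k+2-i-j\ge1$. The frame has margin at least $1$, a
contradiction.
\end{proof}

The next lemma is a local form of the decomposition of Linial and Saks~\cite{LS}.
We prove it with the exponential shifts of Miller, Peng and Xu~\cite{MPX}.

\begin{lem}\label{lem:cover}
Let $s>0$ and $K\ge2$, and put $R=8s\ln(4K)$ and $m=\lceil\log_2(3K)\rceil$. Let
$Z$ be a finite metric space whose closed balls of radius $2R+4s$ have at most $K$
points. Then $Z$ is covered by $m$ families of sets of diameter at most $2R$, such
that distinct sets in one family are more than $2s$ apart.
\end{lem}

\begin{proof}
Let $\xi_z$, for $z\in Z$, be independent exponential variables of mean $8s$. The
\emph{score} of $z$ at $y$ is $\min(\xi_z,R)-\dd(y,z)$. Say that $z$
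\emph{captures} $y$ if its score at $y$ exceeds all other scores by more than $2s$.
The score of $y$ at $y$ is nonnegative. So a point $z$ captures only points within
distance $R$, and whether $y$ is captured depends only on the scores of the points
in the closed ball $B$ of radius $R+2s$ about $y$. Scores are $1$-Lipschitz in $y$,
so the sets captured by different points are more than $2s$ apart.

For every real $a$ we have
$\mathbb P(\xi_z>a+2s)\ge e^{-1/4}\,\mathbb P(\xi_z>a)$. Condition on the other
variables and sum over $z\in B$. This shows that, without truncation at $R$, the
best score in $B$ leads by more than $2s$ with probability at least
$e^{-1/4}>\frac34$. Some variable in $B$ is truncated with probability at most
$Ke^{-R/(8s)}=\frac14$. So $y$ is captured with probability at least $\frac12$.

Run $m$ independent rounds, each producing one family. The event that $y$ is never
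captured has probability at most $1/(3K)$. It is mutually independent of all but at
most $K-1$ of the other such events. Since $e/3<1$, the Lov\'asz local
lemma~\cite[Chapter~5]{AS} shows that with positive probability none of these
events occurs.
\end{proof}

\subsection{Construction of the Core}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
The first inequality follows from Lemma~\ref{lem:cube} and from
Example~\ref{ex:box} with $a=1$. The second follows from Theorem~\ref{thm:VR},
since $\ts(A)$ embeds in $\ts(\X)$ whenever $A\subset\ts(\X)$.

For the third, we may assume $k<N$, since otherwise the polyhedron $\ts(\X)$ has
dimension at most $k$. By scaling, it suffices to show that
$\UW_k(\ts(\X))=O((k\ln N)^4)$ when $\delta_k(\X)<1$. All neighborhoods below are
taken in $\ts(\X)$.

Put $\ell=6000(k+1)\ln N$. Let $Z\subset\ts(\X)$ be a maximal set with mutual
distances at least $2k+3$. It is finite, and $\cN_\ell(Z)=\ts(\X)$. For a constant
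$c\ge1$, put
\[
K=N^{c(k+1)},\qquad m=\lceil\log_2(3K)\rceil,\qquad s=m\ell,\qquad R=8s\ln(4K).
\]
Then $s\le R=O(c^2(k\ln N)^3)=O(c^2N^6)$. By Lemma~\ref{lem:pack}, a ball of radius
$2R+4s$ in $Z$ has at most $(C_0c^2N^8)^{k+1}$ points, with $C_0$ absolute. Fix an
absolute $c$ so large that this is at most $K$ for all $N\ge2$. Let
$\mathcal F_1,\dots,\mathcal F_m$ be the families given by Lemma~\ref{lem:cover},
with empty sets discarded. Let $Z_i$ be the union of all sets in the first $i$
families, and put $A_i=\cN_{(m-i+1)\ell}(Z_i)$. Thus $A_0=\varnothing$ and
$A_m=\ts(\X)$.

Let $P$ be the $k$-skeleton of the simplex with vertex set $Z$, and let
$D=2R+2s+\ell$. We construct continuous maps $\phi_i:A_i\to P$ such that
\begin{equation}\label{eq:control}
\text{the smallest simplex containing $\phi_i(f)$ has all its vertices within
distance $iD$ of $f$.}
\end{equation}
Suppose $\phi_{i-1}$ is given. The set $A_i$ is the union of
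$A'=\cN_{(m-i+1)\ell}(Z_{i-1})$ and the sets $B_F=\cN_{(m-i+1)\ell}(F)$, for
$F\in\mathcal F_i$. The sets $B_F$ are compact, pairwise disjoint, and of diameter
at most $2R+2s$. Moreover $\N_\ell(A')\subset A_{i-1}$.

Let $P_F\subset P$ be spanned by the vertices within distance $(i-1)D+\ell$ of
$B_F$. It is the $k$-skeleton of a nonempty simplex, so it is $(k-1)$-connected.
By~\eqref{eq:control}, $\phi_{i-1}$ maps $\N_\ell(A'\cap B_F)$ into $P_F$.
Proposition~\ref{prop:morse}(2), with $j=k$ and $\delta=1$, extends
$\phi_{i-1}|_{A'\cap B_F}$ to a map $B_F\to P_F$. (If $A'\cap B_F$ is empty, take a
constant map.) These extensions and $\phi_{i-1}|_{A'}$ glue to a continuous map
$\phi_i$ satisfying~\eqref{eq:control}.

By~\eqref{eq:control}, each fiber of $\phi_m:\ts(\X)\to P$ lies within distance
$mD$ of a single point of $Z$. Hence $\UW_k(\ts(\X))\le2mD=O((k\ln N)^4)$.
\end{proof}

\section{Final Remarks}

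\paragraph*{Filling Cycles in Higher Rank.} Theorem~\ref{thm:hyp} can be applied to
the vertex set of a single cycle. In any $(k,\delta)$-hyperbolic space with
$\delta>0$, compact or not, a Vietoris--Rips cycle of degree at least $k$ with $N$
vertices therefore bounds once the scale is increased by $O(k\delta\log N)$.
By~\cite{JL}, Helly groups and hierarchically hyperbolic groups of rank $k$ act
geometrically on such spaces.

\paragraph*{The Exponent in the Width Bound.} We do not claim that the exponent $4$
in Theorem~\ref{thm:width} is optimal. The examples in Theorem~\ref{thm:hyp} show
that it cannot be less than $1$. For the hereditary lifespan $\HL_k$,
Theorem~\ref{thm:hyp} does give the exponent $1$. We do not know whether
$\UW_k(\ts(\X))\le C_k\,\delta_k(\X)\ln N$ for $k\ge2$.

\paragraph*{Dependence on the Degree.} We have not optimized the numerical
constant in Theorem~\ref{thm:hyp}. For $j=k$ and large $N$, the upper and lower
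bounds in that theorem differ by a factor of order $k$. Whether this factor is
needed remains open.

\end{document}
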